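\documentclass[a4paper,12pt,leqno]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\D}{{\mathbb D}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cU}{{\mathcal U}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\cZ}{{\mathcal Z}}
\newcommand{\bmoa}{{\rm BMOA}}
\newcommand{\f}{\frac}
\newcommand{\ov}{\overline}
\newcommand{\ze}{\zeta}
\newcommand{\ph}{\varphi}
\newcommand{\ga}{\gamma}
\newcommand{\ka}{\kappa}
\newcommand{\la}{\lambda}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\re}{Re}

\numberwithin{equation}{section}

\title[Higher derivatives of Nevanlinna functions]
{Higher derivatives of Nevanlinna functions,\\ the disk algebra and Blaschke products}
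\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $f$ be in the Nevanlinna class $\cN$ and let $n\ge1$. We show that $f^{(n)}=gh^{(n)}$, where $g\in\cN$ is zero-free and the Taylor series of $h$ converges uniformly on the closed disk. This improves a theorem of Dyakonov, in which $h\in\bmoa$. We also find a Blaschke product whose $n$th derivative has exactly the same zeros as $f^{(n)}$, thereby extending Kraus's theorem on critical sets to derivatives of all orders. For $f\in H^p$, the factor $g$ can be taken in $\bigcap_{q<p}H^q$. The endpoint $q=p$ is shown to fail, even if $h$ is only required to be bounded.
\end{abstract}

\maketitle

\section{Introduction and results}

Let $\D$ be the open unit disk and $\T$ its boundary. For classes $X,Y$ of holomorphic functions on $\D$ and for $n\in\N=\{1,2,\dots\}$, set
$$X^{(n)}:=\{f^{(n)}:f\in X\},\qquad X\cdot Y:=\{fg:f\in X,\ g\in Y\},$$
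and let $\cZ(X)$ be the family of zero sets, counted with multiplicities, of the non-null functions in $X$. We use the customary symbols $H^p$, $\bmoa$, $\cN$ and $\cN^+$ for the Hardy spaces, the analytic functions of bounded mean oscillation, and the Nevanlinna and Smirnov classes; see \cite{G}. The {\it disk algebra} $H^\infty\cap C(\ov\D)$ is denoted by $\cA$. Finally, $\cU$ is the Banach space of functions whose Taylor series converge uniformly on $\ov\D$, normed by the supremum of the uniform norms of the partial sums. Thus $\cU\subset\cA\subset H^\infty\subset\bmoa$.

Two factorization theorems underlie this paper. The first, due to Cohn \cite{C} for $n=1$ and to Cohn and Verbitsky \cite{CV} in general, says that
\begin{equation}\label{eq:cv}
(H^p)^{(n)}=H^p\cdot\bmoa^{(n)},\qquad 0<p<\infty,
\end{equation}
and that the $H^p$ factor may be taken outer. The second is Dyakonov's \cite[Theorem 1.1]{D}:
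\begin{equation}\label{eq:dy}
\cN^{(n)}\subset\cN\cdot\bmoa^{(n)},\qquad(\cN^+)^{(n)}\subset\cN^+\cdot\bmoa^{(n)},
\end{equation}
with a zero-free, respectively outer, first factor. It follows that $\cN^{(n)}$ and $\bmoa^{(n)}$ have the same zero sets.

How far can $\bmoa$ be reduced in these statements? For $n=1$, a good deal is known. Kraus \cite{K} proved that every zero set for $(H^2)'$ is the critical set of a Blaschke product. Ivrii showed that each singly generated shift-invariant subspace of $(H^2)'$ is generated by the derivative of a bounded function \cite{I1}, and even of an inner function \cite{I2}. Closest to our subject is a result of Bellavita, Nicolau and Stylogiannis \cite[Section 4.2]{BNS}: if $f\in H^p$, then $f'=gh'$, where $h\in{\rm QA}:=H^\infty\cap{\rm VMO}$ and $g$ is an outer function in $\bigcap_{q<p}H^q$. These results rest on Liouville's theorem, which produces a self-map of $\D$ from a solution of the Gauss curvature equation, and which is specific to the first derivative. For $n\ge2$, we know of no earlier result that replaces $\bmoa$ even by $H^\infty$.

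Our first theorem covers every $n$ and replaces $\bmoa$ by $\cU$. Since $\cU\subsetneq\cA\subsetneq{\rm QA}$, it improves on \cite{BNS} when $n=1$ as well.

\begin{thm}\label{thm:fact}
Let $n\in\N$ and $f\in\cN$. There exist $h\in\cU$ and a zero-free $g\in\cN$ such that
$$f^{(n)}=gh^{(n)}.$$
If $f\in\cN^+$, then $g$ can be taken outer. If $f\in H^p$ with $0<p<\infty$, then $g$ can be taken to be an outer function in $\bigcap_{q<p}H^q$.
\end{thm}

No modulus of continuity $\omega$ can be prescribed for $h$. Indeed, let $f=\sum2^{-k}z^{N_k}$, with $N_k$ growing so fast that $2^k\omega(1/N_k)\to0$ and $|f^{(n)}|\ge e^{-2}2^{-k}N_k^n$ on the circle $|z|=1-1/N_k$. If $h$ has modulus of continuity $O(\omega)$ on $\ov\D$, then $h^{(n)}=O(\omega(1/N_k)N_k^n)$ on that circle. Hence $f^{(n)}/h^{(n)}$ tends to infinity uniformly on these circles, and cannot belong to $\cN$.

The loss of integrability in the last assertion of Theorem \ref{thm:fact} is also unavoidable. In contrast to \eqref{eq:dy}, the identity \eqref{eq:cv} becomes false as soon as $\bmoa$ is replaced by $H^\infty$.

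\begin{thm}\label{thm:sharp}
For all $n\in\N$ and $0<p<\infty$,
$$(H^p)^{(n)}\not\subset H^p\cdot(H^\infty)^{(n)}\qquad\text{and}\qquad
\bmoa^{(n)}\not\subset H^\infty\cdot(H^\infty)^{(n)}.$$
\end{thm}

Aleksandrov and Peller \cite{AP} represented each element of $\bmoa'$ as a sum of two elements of $H^\infty\cdot(H^\infty)'$, and each element of $(H^p)'$, $1\le p<\infty$, as a sum of four elements of $H^p\cdot(H^\infty)'$. By Theorem \ref{thm:sharp}, one summand does not suffice in either case. In particular, their number two is optimal.

Turning to zero sets, we obtain the analogue of Kraus's theorem for derivatives of every order.

\begin{thm}\label{thm:bla}
Let $n\in\N$, and let $f\in\cN$ satisfy $f^{(n)}\not\equiv0$. There is a Blaschke product $B$ such that $B^{(n)}$ and $f^{(n)}$ have the same zeros in $\D$, with the same multiplicities.
\end{thm}

We do not assert that the zero-free function $f^{(n)}/B^{(n)}$ is in $\cN$. Let $\mathcal B$ denote the set of Blaschke products, and recall that $(H^2)^{(n)}$ is the Bergman space $A^2_{2n-1}$ with weight $(1-|z|^2)^{2n-1}$. Theorems \ref{thm:fact} and \ref{thm:bla} give the following at once.

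\begin{cor}\label{cor:zeros}
For every $n\in\N$,
$$\cZ(\cN^{(n)})=\cZ(A^2_{2n-1})=\cZ(\cU^{(n)})=\cZ(\mathcal B^{(n)}).$$
\end{cor}

Lastly, call a vector space $X$ {\it ideal} if $H^\infty\cdot X\subset X$. The smallest ideal spaces containing $\cN'$ and $(\cN^+)'$ were identified in \cite[Theorem 1.3]{D}. This result, too, extends to all orders.

\begin{cor}\label{cor:hull}
For every $n\in\N$, the smallest ideal space containing $\cN^{(n)}$ is $\cN\cdot\cU^{(n)}=\cN\cdot\bmoa^{(n)}$. The same holds with $\cN^+$ in place of $\cN$.
\end{cor}

Theorem \ref{thm:fact} is proved by duality, in the spirit of Kislyakov's approach to correction theorems \cite{Ki}. The point is that zero-freeness can be enforced by a convex condition. For Theorem \ref{thm:bla}, we borrow from \cite{K} the use of the maximal solution of a curvature equation. In place of Liouville's theorem, we use a potential introduced by Luecking \cite{L}, followed by successive high-frequency perturbations reminiscent of Aleksandrov's construction of inner functions \cite{A}.

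\section{Preliminaries}

From now on $n$ is fixed. We write $m$ for normalized arc length on $\T$, $dA$ for normalized area on $\D$, and $|E|$ for the normalized area of $E\subset\D$. The norm of $L^p(m)$ is $\|\cdot\|_p$, and $P[\phi]$ is the Poisson integral of $\phi$. The {\it Herglotz integral} of $\phi\ge0$ is the holomorphic function $W$ with $\re W=P[\phi]$ and $W(0)$ real. Constants $C,c>0$, including those implicit in $O(1)$ and $\asymp$, depend only on $n$ and on the exponents involved, unless we say otherwise. Put
$$d\la(z):=(1-|z|^2)^{2n-1}dA(z),\qquad\|\psi\|_\la^2:=\int_\D|\psi|^2d\la,$$
and let $J\psi$ be the $n$-fold primitive of $\psi$ that vanishes to order at least $n$ at $0$. Then $\|J\psi\|_2\asymp\|\psi\|_\la$.

We shall use three known facts. First, a holomorphic $\psi$ is in $\bmoa^{(n)}$ if and only if $|\psi|^2d\la$ is a Carleson measure, the Carleson constant being comparable to $\|J\psi\|^2_{\rm BMO}$; see \cite{J}. Second, if $U$ is a positive harmonic function, $F$ is holomorphic and $\alpha$ is real, then
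\begin{equation}\label{eq:harnack}
\int_\D|F^{(n)}|^2U^\alpha d\la\le C\int_\D|F'|^2U^\alpha(1-|z|)\,dA.
\end{equation}
This follows from Cauchy's estimates and Harnack's inequality on the disks with center $z$ and radius $(1-|z|)/2$, together with Fubini's theorem.

To state the third fact, associate with a bounded linear functional $L$ on $\cA$ or $\cU$ the function
$$\Phi_L(z):=\sum_{j\ge0}\ov{L(z^{j+n})}\,z^j.$$
Then
\begin{equation}\label{eq:vin}
\Phi_L\in H^q\quad\text{and}\quad\|\Phi_L\|_q\le C\|L\|,\qquad0<q<1.
\end{equation}
For $\cA$ this is Kolmogorov's theorem on Cauchy integrals of measures, which also gives $m\{|\Phi_L|>t\}\le C\|L\|/t$. For $\cU$ it is Vinogradov's theorem \cite{V}. (These theorems concern $\sum L(z^j)z^j$; removing $n$ terms and conjugating the coefficients is harmless.)

We now prove three lemmas. Write $\cD\Phi:=z^{-n}(z^{2n}\Phi)^{(n)}$. This is a linear combination of the functions $z^l\Phi^{(l)}$, $0\le l\le n$.

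\begin{lem}\label{lem:pair}
Let $X$ be $\cA$ or $\cU$. Then $J$ maps $H^\infty$ into $X$, and takes bounded, locally uniformly convergent sequences to norm convergent ones. Moreover,
$$L(J\psi)=\f1{(2n-1)!}\int_\D\psi\,\ov{\cD\Phi_L}\,d\la,\qquad\psi\in H^\infty,\ L\in X^*.$$
\end{lem}

\begin{proof}
We have $Jz^j=\f{j!}{(j+n)!}z^{j+n}$. By the Cauchy--Schwarz inequality, the first assertion therefore holds even for the space of absolutely convergent Taylor series. The formula holds for $\psi=z^j$, because
$$\cD z^j=\f{(j+2n)!}{(j+n)!}z^j,\qquad\int_\D|z|^{2j}d\la=\f{j!\,(2n-1)!}{(j+2n)!}.$$
Since $\Phi_L$ has bounded coefficients, the $L^2$ mean of $\cD\Phi_L$ over $|z|=r$ is at most $C\|L\|(1-r)^{-n-1/2}$. Thus $\cD\Phi_L\in L^1(\la)$, and the general case follows by taking Fej\'er means of $\psi$.
\end{proof}

\begin{lem}\label{lem:minimax}
Let $\Gamma$ be a convex set of holomorphic functions, compact under locally uniform convergence. Let $T_\alpha$ be continuous affine maps from $\Gamma$ into Banach spaces $X_\alpha$, and let $c_\alpha>0$. Suppose that, for every choice of $L_\alpha\in X_\alpha^*$ with $\|L_\alpha\|\le1$, some $\ga\in\Gamma$ satisfies $|L_\alpha(T_\alpha\ga)|\le c_\alpha$ for all $\alpha$. Then some $\ga\in\Gamma$ satisfies $\|T_\alpha\ga\|\le c_\alpha$ for all $\alpha$.
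\end{lem}

\begin{proof}
We may assume that $c_\alpha=1$ and, by compactness, that there are finitely many indices. If the conclusion fails, then the compact convex set $\{(T_\alpha\ga)_\alpha:\ga\in\Gamma\}$ misses the closed unit ball of the $\ell^\infty$-sum of the $X_\alpha$. The Hahn--Banach theorem yields $t_\alpha\ge0$ with $\sum t_\alpha=1$, and $L_\alpha$ of norm at most $1$, such that $\sum t_\alpha\re L_\alpha(T_\alpha\ga)>1$ on $\Gamma$. This contradicts the hypothesis.
\end{proof}

The last lemma is a variant of the Hardy--Stein identity. For $0<q<1$, put
$$\Theta_q(a):=(1+|a|^2)^{q/2}-1,\qquad\text{so that}\quad0\le\Theta_q(a)\le\min(|a|^2,|a|^q).$$

\begin{lem}\label{lem:hs}
If $\Phi\in H^q$ and $U$ is a harmonic function with $U\ge1+P[\Theta_q(\Phi)]$, then
$$\int_\D|\cD\Phi|^2U^{1-2/q}d\la\le C\int_\T\Theta_q(\Phi)\,dm.$$
\end{lem}

\begin{proof}
Let $F=z^{2n}\Phi$. A computation gives
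$$\Delta\Theta_q(F)=2q(1+|F|^2)^{q/2-2}\left(1+\tfrac q2|F|^2\right)|F'|^2\ge q^2(1+|F|^2)^{q/2-1}|F'|^2.$$
Also, $\Theta_q(F(r\,\cdot))\to\Theta_q(\Phi)$ in $L^1(m)$ as $r\to1$, since $|\Theta_q(a)-\Theta_q(a')|\le|a-a'|^q$. By subharmonicity, $(1+|F|^2)^{q/2}\le U$, whence $\Delta\Theta_q(F)\ge q^2U^{1-2/q}|F'|^2$. Green's formula and \eqref{eq:harnack} now give the required estimate with $F^{(n)}=z^n\cD\Phi$ in place of $\cD\Phi$. The factor $z^n$ can be dropped, because the $L^2$ means of $\cD\Phi$ increase with the radius and $U\asymp U(0)$ for $|z|\le3/4$.
\end{proof}

\section{Proofs of Theorem \ref{thm:fact} and Corollary \ref{cor:hull}}

The main step is the following.

\begin{prop}\label{prop:bmo}
For each $\ph\in\bmoa^{(n)}$ there is $\ga\in H^\infty$ such that $\re\ga>0$, $1/\ga\in\bigcap_{s<\infty}H^s$ and $J(\ga\ph)\in\cU$.
\end{prop}

\begin{proof}
The Fej\'er means of $J\ph$ are bounded in $\bmoa$ and converge in $H^2$. Taking differences along a sparse subsequence, we write $\ph=\sum_{k\ge0}p_k$, where the $p_k$ are polynomials and the measures $d\mu_k=|p_k|^2d\la$ have uniformly bounded Carleson constants and satisfy $\mu_k(\D)\le C2^{-k^2}$. Fix $0<\delta\le1/2$ and put $q=2/(2+\delta)$. In this proof, constants may depend on $\ph$ and $\delta$.

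Let $L_k$ ($k\ge0$) be any functionals in the unit ball of $\cU^*$, and write $\Phi_k=\Phi_{L_k}$. Let $W$ be the Herglotz integral of $1+\sum_k\Theta_q(2^{-k}\Phi_k)$, and set
$$U=\re W\ge1,\qquad\ga=W^{-\delta}.$$
By \eqref{eq:vin}, $W(0)\le C$. Since $\re W>0$, it follows that $\|W\|_{H^s}\le C_s$ for each $s<1$. Moreover, $|\ga|\le1$ and $\re\ga\ge\f12|W|^{-\delta}$. So there is a constant $M$, independent of the $L_k$, such that $\ga$ belongs to
$$\Gamma:=\Big\{\ga\in H^\infty:\ |\ga|\le1,\ \re\ga>0,\ \sup_{0\le r<1}\int_\T(\re\ga(r\ze))^{-1/(2\delta)}dm\le M\Big\}.$$
This set is convex and compact under locally uniform convergence.

Lemma \ref{lem:pair}, the Cauchy--Schwarz inequality and the bound $U\le|W|$ give
$$|L_k(J(\ga p_k))|^2\le C\int_\D|\cD\Phi_k|^2U^{-1-\delta}d\la\cdot\int_\D|W|^{1-\delta}d\mu_k.$$
The first integral is at most $C4^k$, by Lemma \ref{lem:hs} applied to $2^{-k}\Phi_k$. With $\theta=(1-\delta)/(1-\delta/2)<1$, H\"older's inequality and Carleson's embedding theorem bound the second by
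$$\Big(\int_\D|W|^{1-\delta/2}d\mu_k\Big)^\theta\mu_k(\D)^{1-\theta}\le C2^{-(1-\theta)k^2}.$$
Thus $|L_k(J(\ga p_k))|\le C2^{-k}$ for all $k$, with $C$ independent of the functionals. Lemma \ref{lem:minimax} now provides $\ga_\delta\in\Gamma$ with $\|J(\ga_\delta p_k)\|_\cU\le C2^{-k}$ for all $k$. Summing over $k$, we get $J(\ga_\delta\ph)\in\cU$.

Finally, take $\ga=\sum_{j\ge2}t_j\ga_{1/j}$, where the $t_j>0$ satisfy $\sum t_j(1+\|J(\ga_{1/j}\ph)\|_\cU)<\infty$. Then $\ga\in H^\infty$ and $J(\ga\ph)\in\cU$. The inequality $\re\ga\ge t_j\re\ga_{1/j}$ shows that $1/\ga\in H^{j/2}$ for every $j$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:fact}]
Use \eqref{eq:dy}, or \eqref{eq:cv} if $f\in H^p$, to write $f^{(n)}=g_0\ph$ with $\ph\in\bmoa^{(n)}$. With $\ga$ as in Proposition \ref{prop:bmo}, put $h=J(\ga\ph)$ and $g=g_0/\ga$. Having positive real part, $\ga$ is outer. The stated properties of $g$ follow from those of $g_0$ and from H\"older's inequality.
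\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:hull}]
By Proposition \ref{prop:bmo}, $\cN\cdot\cU^{(n)}=\cN\cdot\bmoa^{(n)}$. This set is an ideal space by \cite[Lemma 2.2]{D}, and it contains $\cN^{(n)}$. Write any of its elements as $(u/v)h^{(n)}$, with $u,v,h\in H^\infty$ and $v$ zero-free. For $a\in\D$, the $n$th derivative of $h(1-v(a)/v)^{n+1}$ vanishes at $a$. Expanding the power, we obtain
$$\f uv\,h^{(n)}=\sum_{j=1}^{n+1}(-1)^{j+1}\binom{n+1}j\,uv^{j-1}\Big(\f h{v^j}\Big)^{(n)}.$$
The right-hand side lies in every ideal space containing $\cN^{(n)}$. For $\cN^+$, argue in the same way with $v$ outer.
\end{proof}

\section{Proof of Theorem \ref{thm:sharp}}

By \eqref{eq:cv}, the first assertion implies the second. To prove the first, we build $f$ together with a Riesz product $w$, in such a way that the two oscillate on alternating scales.

\subsection*{The construction}
Fix $c_k>0$ with $\sum c_k^p<\infty$ and $\sum c_k^{2p/(p+2)}=\infty$. Choose inductively strictly positive trigonometric polynomials $u_k$ ($k\ge1$) of mean $1$, and arcs $Y_k$, so that both $m(Y_k)$ and $\sup_{\T\setminus Y_k}u_k$ are at most $4^{-k}\prod_{j<k}\|u_j\|_\infty^{-1}$. Put
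$$w_0=1,\qquad w_k(\ze)=w_{k-1}(\ze)u_k(\ze^{M_k}),$$
with integers $M_k>2\deg w_{k-1}$ to be specified. Each $w_k$ has mean $1$. The sets
$$E_k=\{\ze\in\T:\ \ze^{M_k}\in Y_k,\ \ze^{M_j}\notin Y_j\text{ for all }j>k\}$$
are disjoint, and
\begin{equation}\label{eq:conc}
\int_{\T\setminus E_k}w_k\,dm\le\sum_{j\ge k}4^{-j}\le2^{-k}.
\end{equation}
Let $\phi_k$ be an outer function with $|\phi_k|^p=w_k$ on $\T$; it is holomorphic across $\T$. By \eqref{eq:conc} and the disjointness of the $E_k$, the series
$$f=\sum_{k\ge1}c_kz^{N_k}\phi_k$$
converges in $H^p$ for any choice of $N_k\in\N$.

Extend the $w_k$ harmonically to $\D$. They converge locally uniformly to a positive harmonic function $w$ with $w(0)=1$. The frequencies of $w_k-w_{k-1}$ have modulus at least $M_k/2$, and the sum of the moduli of its coefficients has a bound independent of the $M_j$. Hence $d_k(r):=\max_{|z|=r}|\nabla(w_k-w_{k-1})|$ satisfies
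\begin{equation}\label{eq:dk}
\int_0^rd_k(t)\,dt\le B_kr^{M_k/2},\qquad0\le r\le1,
\end{equation}
with $B_k$ independent of the $M_j$. Define
$$\eps(r)=(1-r)^n\Big(1+\max_{|z|=r}|f^{(n)}|\Big),\qquad\chi(r)=\Big[\log\Big(e+\f1{\eps(r)}\Big)\Big]^{-1/(2n)}.$$
We claim that $M_k$, $N_k$ and radii $r_k<r_k'<1$ can be chosen so that
\begin{gather}
\int_{[0,1]\setminus[r_k,r_k']}d_k\,dr<2^{-k},\qquad\chi<2^{-k}/B_k\ \text{ on }[r_k,r_k'],\label{eq:quiet}\\
(1-r)^n|f^{(n)}(r\ze)|>e^{-3}c_kw_k(\ze)^{1/p},\qquad w(r\ze)>\tfrac12w_k(\ze),\label{eq:loud}
\end{gather}
the last line holding for $\ze\in\T$ and $1/N_k\le1-r\le2/N_k$.

At stage $k$, we secure these inequalities with $w_k$ in place of $w$ and the $k$th partial sum in place of $f$. The preceding partial sum is holomorphic across $\T$, so its function $\chi$ is below $2^{-k}/B_k$ on some interval $[r_k,1)$. Using \eqref{eq:dk}, choose $M_k$ and then $r_k'$ to get the first inequality in \eqref{eq:quiet}. As $N_k\to\infty$, the new term $c_kz^{N_k}\phi_k$ tends to $0$ locally uniformly, which gives the second. On the annulus in \eqref{eq:loud}, the $n$th derivative of the new term is $c_kN_k^nz^{N_k-n}(\phi_k(\ze)+o(1))$, while those of the earlier terms stay bounded. So \eqref{eq:loud} holds for large $N_k$. All the conditions on $f$ and $w$ are strict inequalities on compact subsets of $\D$. They therefore persist in the limit, provided that the later $M_j$ and $N_j$ are large enough. This proves the claim.

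Since $\chi\le1$, it follows from \eqref{eq:dk} and \eqref{eq:quiet} that
\begin{equation}\label{eq:wchi}
\int_0^1\chi(r)\max_{|z|=r}|\nabla w|\,dr<\infty.
\end{equation}

\subsection*{The contradiction}
Suppose that $f^{(n)}=gh^{(n)}$, with $g\in H^p$ and $\|h\|_\infty\le1$. Constants may now depend on $g$. The integrals $\int_\T|\log|g(r\ze)||\,dm$ are bounded for $r\ge1/2$. Thus, when $\eps(r)<1/2$, the set where $|g(r\ze)|<\eps(r)^{1/2}$ has measure at most $C\chi(r)^{2n}$. The quantity $(1-r)^n|h^{(n)}(r\ze)|$ is at most $C$ on this set, and at most $\eps(r)^{1/2}$ off it. Consequently,
$$(1-r)^n\|h^{(n)}(r\,\cdot)\|_2\le C\chi(r)^n,\qquad1/2\le r<1;$$
the case $\eps(r)\ge1/2$ is trivial. Write $h=\sum a_jz^j$. As $\sum|a_j|^2\le1$, H\"older's inequality gives
$$\sum_{j\ge n}j^2|a_j|^2r^{2j}\le\Big(\sum_{j\ge n}j^{2n}|a_j|^2r^{2j}\Big)^{1/n}.$$
Since also $1-r\le C\chi(r)$, we obtain $(1-r)\|h'(r\,\cdot)\|_2\le C\chi(r)$. By \eqref{eq:wchi},
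$$\int_\D|h'||\nabla w|(1-|z|)\,dA<\infty.$$
Now $\Delta(|h|^2w)\ge4|h'|^2w-4|h'||\nabla w|$, and the circular means of $|h|^2w$ do not exceed $1$. Green's formula therefore shows that $\int_\D|h'|^2w(1-|z|)\,dA<\infty$. By \eqref{eq:harnack}, $\int_\D|h^{(n)}|^2w\,d\la<\infty$.

Let $g^*\in L^p(m)$ be the radial maximal function of $g$. Restricting the last integral to the disjoint annuli in \eqref{eq:loud}, we find that
$$\Sigma:=\sum_kc_k^2\int_{E_k}w_k^{1+2/p}(g^*)^{-2}dm<\infty.$$
But then \eqref{eq:conc}, H\"older's inequality and the disjointness of the $E_k$ yield
$$\f12\sum_kc_k^{2p/(p+2)}\le\sum_k\int_{E_k}c_k^{2p/(p+2)}w_k\,dm\le\Sigma^{p/(p+2)}\Big(\int_\T(g^*)^pdm\Big)^{2/(p+2)}<\infty,$$
contrary to the choice of the $c_k$.\qed

\section{Lemmas for Theorem \ref{thm:bla}}

Given $h$ in the unit ball of $\cA$, we want to push $|h|$ towards $1$ without changing the zeros of $h^{(n)}$. We shall multiply $h^{(n)}$ by two zero-free functions, both close to $1$ on a large disk. One of them (Lemma \ref{lem:amp}) creates an oscillation of prescribed size near $\T$. The other keeps that oscillation uniformly bounded. We begin with the latter, which comes from a localized form of Proposition \ref{prop:bmo}.

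For $N\ge2$, divide $\T$ into $N$ equal closed arcs $I_i$ with midpoints $\ze_i$, and put
$$a_i=(1-1/N)\ze_i,\qquad e_i(z)=\f{(1-|a_i|^2)^{1/2}}{1-\ov a_iz}.$$

\begin{lem}\label{lem:trim}
Let $\psi\in A^2_{2n-1}$ be non-null, and let $0<\eta<1$. There is a zero-free $\ga\in H^\infty$ with
\begin{equation}\label{eq:gamma}
|\ga(z)-1|\le\min\Big(1,\f2{N(1-|z|)}\Big),\qquad\|\ga-1\|_2^2\le3\eta,
\end{equation}
such that $H=J(\ga\psi)$ is in $\cA$ and $|H-H(a_i)|\le C\eta^{-1}\|e_i\psi\|_\la$ on each $I_i$.
\end{lem}

\begin{proof}
Let $\Gamma$ be the compact convex set of holomorphic $\ga$ that satisfy \eqref{eq:gamma} and $\ga(0)=1$. Its elements are zero-free, by the maximum principle for $\ga-1$. Write $\psi=\sum_{k\ge0}p_k$, where the $p_k$ are polynomials and $\|e_ip_k\|_\la\le2\cdot4^{-k}\|e_i\psi\|_\la$ for all $i,k$. It suffices to find $\ga\in\Gamma$ with
$$\max_{I_i}|J(\ga p_k)-J(\ga p_k)(a_i)|\le C\eta^{-1}2^{-k}\|e_i\psi\|_\la\qquad\text{for all }i,k,$$
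since $\sum_kJ(\ga p_k)$ then converges uniformly. We shall apply Lemma \ref{lem:minimax} with the spaces $C(I_i)$. Accordingly, let $\sigma_{ik}$ be measures on $I_i$ of total variation at most $1$, and put $L_{ik}F=\int(F-F(a_i))\,d\sigma_{ik}$. We must find $\ga\in\Gamma$ with
\begin{equation}\label{eq:goal}
|L_{ik}(J(\ga p_k))|\le C\eta^{-1}2^{-k}\|e_i\psi\|_\la\qquad\text{for all }i,k.
\end{equation}
The function associated with $L_{ik}$ is
$$\Phi_{ik}(z)=\int_{I_i}\Big(\f{\ov\ze^n}{1-\ov\ze z}-\f{\ov a_i^n}{1-\ov a_iz}\Big)d\ov\sigma_{ik}(\ze).$$
The mean value inequality along $[a_i,\ze]$ shows that
\begin{equation}\label{eq:far}
|\Phi_{ik}(z)|\le\f C{N|z-\ze_i|^2},\quad|\cD\Phi_{ik}(z)|\le\f C{N|z-\ze_i|^{n+2}}\qquad\text{if }|z-\ze_i|\ge\f{10}N.
\end{equation}
Let $\phi_{ik}=\Theta_{2/3}(2^{-k}N^{-1}\Phi_{ik})$ on $\T$. Kolmogorov's weak type inequality gives $\int_\T\phi_{ik}\,dm\le C2^{-k}/N$. Using this when $I_i$ is near $I_j$, and \eqref{eq:far} otherwise, we see that $\phi=\sum_{i,k}\phi_{ik}$ has integral at most $C/N$ over each $I_j$.

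Put $r=1-1/N$, and let $W$ be the Herglotz integral of $\phi$. For $|z|\le r$, it follows that $\re W(z)\le C_0$, and hence that $|W'(z)|\le2C_0/(1-|z|)$. Define $\ga$ by
$$\f1{\ga(z)}=1+\f\eta{2C_0}\big(W(z)-W(rz)\big).$$
Then $\ga(0)=1$ and
$$\re\f1\ga\ge1-\f\eta2+\f\eta{2C_0}\re W\ge\f12.$$
Consequently, $|\ga-1|\le1$ and $|\ga|\le1+\eta$, so that $\|\ga-1\|_2^2=\|\ga\|_2^2-1\le3\eta$. The bound on $W'$ gives the rest of \eqref{eq:gamma}. Thus $\ga\in\Gamma$.

We also have $|\ga|\le C\eta^{-1}(1+\re W)^{-1}$. Lemma \ref{lem:hs}, applied to $2^{-k}N^{-1}\Phi_{ik}$ with $q=2/3$, yields
$$\|\ga\,\cD\Phi_{ik}\|_\la^2\le C\eta^{-2}2^kN.$$
Use this estimate where $|z-\ze_i|<10/N$, and \eqref{eq:far} elsewhere. Since $|e_i(z)|^{-2}\le N(|z-\ze_i|+1/N)^2$, we get
$$\|\ga\,\cD\Phi_{ik}/e_i\|_\la^2\le C\eta^{-2}2^k+\f CN\int_{|z-\ze_i|\ge10/N}\f{dA(z)}{|z-\ze_i|^3}\le C\eta^{-2}2^k.$$
Now \eqref{eq:goal} follows from Lemma \ref{lem:pair} and the Cauchy--Schwarz inequality.
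\end{proof}

The next lemmas involve a measurable function $b$ on $\D$ with $0\le b\le n$. For a Borel set $E\subset\D$ and $z\in\ov\D$, write
$$\ka_E(z)=\int_E\f{b(\xi)\,dA(\xi)}{|1-\ov\xi z|^2},\qquad\ka=\ka_\D,\qquad d\beta(\xi)=\f{b(\xi)\,dA(\xi)}{1-|\xi|^2}.$$
The integral operator with kernel $|1-\ov\xi z|^{-2}$ is bounded on $L^2(dA)$, and
\begin{equation}\label{eq:fr}
(1-|z|^2)\int_\D|1-\ov\xi z|^{-3}dA(\xi)\le C;
\end{equation}
see \cite[Chapter 1]{HKZ}. In particular, $\ka_E$ is continuous in $\D$, and $(1-|z|^2)\ka_E=O(1)$ there. By Fubini's theorem,
\begin{equation}\label{eq:bal}
\int_EP[\phi]\,d\beta=\int_\T\phi\,\ka_E\,dm,\qquad\phi\ge0.
\end{equation}
Hence, by subharmonicity,
\begin{equation}\label{eq:emb}
\int_E|F|^2d\beta\le\|F\|_2^2\,\sup_\T\ka_E,\qquad F\in H^2.
\end{equation}
We shall also need the identity
\begin{equation}\label{eq:ker}
\re\f{1+\ov\xi z}{1-\ov\xi z}=\f{1-|z|^2+|z|^2(1-|\xi|^2)}{|1-\ov\xi z|^2}.
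\end{equation}

\begin{lem}\label{lem:reg}
Let $\ph\in A^2_{2n-1}$ be non-null. There exist a function $b$ as above and a holomorphic $\ph_0$, with the same zeros and multiplicities as $\ph$, such that
$$|\ph_0|^2d\la\asymp e^{-2\ka}d\beta\quad\text{on }\D\qquad\text{and}\qquad\ka=\infty\quad\text{a.e. on }\T.$$
\end{lem}

\begin{proof}
Put $S=|\ph|^2(1-|z|^2)^{2n-2}$ and consider the equation
\begin{equation}\label{eq:gce}
\Delta u=Se^{2u}.
\end{equation}
A {\it subsolution} is a function $u\in C^2(\D)$ with $\Delta u\ge Se^{2u}$. Since $\int S(1-|z|)\,dA<\infty$, there is a Green potential $V_0\ge0$ with $\Delta V_0=-S$, and $-V_0$ is a subsolution. For $0<r\le1$, the function
$$v_r(z)=\log\f{2r\sqrt n}{|\ph(z)|(r^2-|z|^2)^n},\qquad|z|<r,$$
satisfies $\Delta v_r\le Se^{2v_r}$ off the zeros of $\ph$. When $r<1$, it tends to $+\infty$ at those zeros and at $|z|=r$. As in Ahlfors' lemma, the maximum principle shows that every subsolution is at most $v_r$, and hence at most $v_1$.

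For each $r<1$ such that $\ph$ has no zeros on $|z|=r$, solve \eqref{eq:gce} in $|z|<r$ with boundary values $v_1$. This is possible by the standard method of sub- and supersolutions, applied to $-V_0-M$ and $M$ with a large constant $M$. By the maximum principle, these solutions lie below $v_1$ and above every subsolution, and they decrease as $r$ increases. By elliptic regularity, their limit $u$ is a smooth solution in $\D$. It dominates all subsolutions. Set
$$b=\tfrac14(1-|z|^2)^2\Delta u.$$
The inequality $u\le v_1$ means precisely that $b\le n$.

Suppose that $\ka$ is bounded on a set $Y\subset\T$ with $m(Y)>0$, and let $\omega=P[1_Y]$. By \eqref{eq:bal}, $\int\omega\,d\beta<\infty$, so there is a Green potential $V\ge0$ with $\Delta V=-2\omega\Delta u$. The function $\tilde u=u+\omega/2-V$ is a subsolution, because
$$\Delta\tilde u=(1+2\omega)Se^{2u}\ge Se^{2u+\omega}\ge Se^{2\tilde u}.$$
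Therefore $\omega/2\le V$. This is impossible, since a potential has no positive harmonic minorant. Thus $\ka=\infty$ a.e. on $\T$.

Following Luecking \cite{L}, consider
$$w(z)=\int_\D\left[\log\Big|\f{z-\xi}{1-\ov\xi z}\Big|^2+(1-|\xi|^2)\re\f{1+\ov\xi z}{1-\ov\xi z}\right]\f{b(\xi)\,dA(\xi)}{(1-|\xi|^2)^2}.$$
With $x=(1-|z|^2)(1-|\xi|^2)|1-\ov\xi z|^{-2}$, identity \eqref{eq:ker} shows that the bracket equals
$$\log(1-x)+x+|z|^2(1-|\xi|^2)^2|1-\ov\xi z|^{-2}.$$
The integral of $|\log(1-x)+x|$ against $(1-|\xi|^2)^{-2}dA$ is finite and, by M\"obius invariance, independent of $z$. Hence $w=|z|^2\ka+O(1)=\ka+O(1)$. Furthermore, $\Delta w=\Delta u$. Choose a holomorphic $F$ with $\re F=u-w$, and put $\ph_0=e^F\ph$. Then $|\ph_0|^2d\la=4e^{-2w}d\beta$, as required.
\end{proof}

\begin{lem}\label{lem:level}
If $s\ge0$ and $E=\{\xi\in\D:\ka(\xi)\le s\}$, then
$$\ka_E=\min(\ka,s)+O(1)\quad\text{on }\ov\D.$$
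\end{lem}

\begin{proof}
Let $T_d(z)$ be the part of the integral $\ka(z)$ taken over $|\xi-z|\ge d$. Since $|1-\ov\xi z|\ge|\xi-z|$, we have
\begin{equation}\label{eq:trunc}
T_d(z)-T_{2d}(z)\le C,\qquad|T_d(z)-T_d(z')|\le C\quad\text{if }|z-z'|\le4d.
\end{equation}
For the second estimate, note that the region $|\xi-z|\le8d$ contributes $O(1)$ to both integrals, while elsewhere the kernels differ by at most $Cd|\xi-z|^{-3}$.

Clearly, $\ka_E\le\ka$. If $E\ne\emptyset$ and $z\in\D\setminus E$, let $d>0$ be the distance from $z$ to $E$, and pick $z'\in E$ with $|z-z'|\le2d$. Then $\ka_E(z)\le T_d(z)\le T_d(z')+C\le s+C$. Thus $\ka_E\le s+C$ in $\D$, and also on $\T$ by Fatou's lemma.

For the lower bound, fix $z\in\ov\D$ and put
$$R_j=\{\xi\in\D:2^{-j}\le|\xi-z|<2^{1-j}\},\quad R_j^*=R_{j-1}\cup R_j\cup R_{j+1},\quad t_j=T_{2^{-j}}(z).$$
The numbers $t_j$ vanish for $j<0$ and increase to $\ka(z)$. By \eqref{eq:trunc} with $d=2^{-j-1}$, there is a constant $C_0\ge1$ such that
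$$\ka_{R_j}(z)=t_j-t_{j-1}\le C_0,\qquad\ka\le t_j+C_0+\ka_{R_j^*}\ \text{ on }R_j.$$
Call $j\ge0$ {\it good} if $t_j\le s-2C_0$. For good $j$, we have $\ka_{R_j^*}>(s-t_j)/2$ on $R_j\setminus E$. Chebyshev's inequality and the $L^2$ bound quoted above give
$$|R_j\setminus E|\le C(s-t_j)^{-2}\int_{R_j^*}b\,dA.$$
Since $|1-\ov\xi z|\asymp1-|z|+2^{-j}$ throughout $R_j^*$, it follows that
$$\ka_{R_j\setminus E}(z)\le C\,\f{t_{j+1}-t_{j-2}}{(s-t_j)^2}\le C\int_{t_{j-2}}^{t_{j+1}}\f{dt}{(s-t)^2}.$$
Here $t_{j+1}\le s-C_0$, so the sum of these quantities over all good $j$ is $O(1)$. On the other hand, the sum of $\ka_{R_j}(z)$ over good $j$ is at least $\min(\ka(z),s-3C_0)$. Subtracting completes the proof.
\end{proof}

\begin{lem}\label{lem:random}
Let $E\subset\D$ be a Borel set and $\tau$ a finite positive measure on $\D$. There is a holomorphic function $\ell$ on $\D$ such that
$$|\ell(z)|\le\f{C|E|}{(1-|z|)^2},\qquad\re\ell\le\ka_E+C,\qquad\int_\D e^{4(\re\ell-\ka_E)}d\tau\ge c\,\tau(\D).$$
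\end{lem}

\begin{proof}
Partition $\D$ into the cells $Q_I=\{r\ze:\ze\in I,\ m(I)/2<1-r\le m(I)\}$, where $I$ runs over the dyadic arcs. Note that $\beta(Q_I)\le Cm(I)$. For each $I$, let $\ze_I$ be a random point, uniformly distributed on $I$. Write $\xi^*=\ze_I$ for $\xi\in Q_I$, and define
$$\ell(z)=\int_E\Big(\f{1+\ov\xi z}{1-\ov\xi z}-\f{1+\ov{\xi^*}z}{1-\ov{\xi^*}z}\Big)d\beta(\xi).$$
Since $|\xi-\xi^*|\le C(1-|\xi|)$, the first estimate always holds. Put $X=|1-\ov\xi z|$ and $Y=|1-\ov{\xi^*}z|$, so that $|X-Y|\le C(1-|\xi|)$. By \eqref{eq:ker},
$$\re\ell(z)=|z|^2\ka_E(z)+(1-|z|^2)\int_E(X^{-2}-Y^{-2})\,d\beta.$$
Where $Y\ge X/2$, we have $|X^{-2}-Y^{-2}|\le C(1-|\xi|)X^{-3}$. By \eqref{eq:fr}, this region contributes $O(1)$. Where $Y<X/2$, the integrand is negative and $X\le C(1-|\xi|)$. The cell $Q_I$ containing such a point $\xi$ has $m(I)\ge c(1-|z|)$ and lies within distance $Cm(I)$ of $z$. Let $\mathcal I(z)$ be the family of all dyadic arcs with these two properties. It is nonrandom, and contains $O(1)$ arcs of each generation. We have shown that
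$$-C-CZ(z)\le\re\ell(z)-\ka_E(z)\le C,\qquad Z(z):=\sum_{I\in\mathcal I(z)}\f{m(I)(1-|z|)}{|\ze_I-z|^2}.$$
In particular, the second estimate always holds. As $\mathbb E|\ze_I-z|^{-2/3}\le Cm(I)^{-2/3}$, we get
$$\mathbb E\,Z(z)^{1/3}\le C\sum_{I\in\mathcal I(z)}\Big(\f{1-|z|}{m(I)}\Big)^{1/3}\le C.$$
By Chebyshev's inequality, $\mathbb E\,e^{4(\re\ell(z)-\ka_E(z))}\ge c$ for every $z$. Integrating against $\tau$, we see that some choice of the $\ze_I$ gives the third estimate.
\end{proof}

From now on, $b$ and $\ph_0$ are as in Lemma \ref{lem:reg}, and $\Omega_K:=\{z\in\D:\ka(z)>K\}$. As $K\to\infty$, these sets leave every compact subset of $\D$.

\begin{lem}\label{lem:amp}
Let $G\in H^\infty$ be non-null, and let $\Lambda$ be the exponential of a polynomial. For all sufficiently large $K$, there are zero-free functions $g_K\in H^\infty$, tending to $1$ locally uniformly as $K\to\infty$, such that
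\begin{itemize}
\item[(a)] $|g_K|\le C$ on $\D\setminus\Omega_K$;
\item[(b)] $\int_{\Omega_K}|Fg_K\ph_0|^2d\la\le C\|F\Lambda\|_2^2$ for all $F\in H^2$;
\item[(c)] $\int_{\Omega_K}|Gg_K\ph_0|^2d\la\ge c\|G\Lambda\|_2^2$.
\end{itemize}
The constants $C$ and $c$ depend only on $n$.
\end{lem}

\begin{proof}
Put $s(z)=2K+\log|\Lambda(z)|$ and, for real $t$,
$$E_t=\{\xi\in\D:K<\ka(\xi)\le s(\xi)+t\}.$$
Choose $d>0$ so that $|s(z)-s(\xi)|\le1$ whenever $z,\xi\in\ov\D$ and $|z-\xi|\le d$. Take $K$ so large that $s>K$ and $|\Omega_K|\le d^2$. Then, uniformly in $t$,
\begin{equation}\label{eq:Et}
\ka_{E_t}=\big(\min(\ka,s+t)-K\big)^++O(1)\quad\text{on }\ov\D.
\end{equation}
Indeed, fix $z$. The points of $\Omega_K$ at distance more than $d$ from $z$ contribute at most $n$ to $\ka(z)$. Within distance $d$ of $z$, the set $E_t$ lies between the two sets $\{K<\ka\le s(z)+t\pm1\}$. Each of these is empty or a difference of two sets covered by Lemma \ref{lem:level}, and \eqref{eq:Et} follows.

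Recall that $\ka=\infty$ a.e. on $\T$. By \eqref{eq:Et}, there is a constant $M>0$, depending only on $n$, such that $E'=E_M\setminus E_0$ satisfies $1\le\ka_{E'}\le C$ a.e. on $\T$. Apply Lemma \ref{lem:random} with $E=E_0$ and $d\tau=1_{E'}|G\Lambda|^2d\beta$, and put $g_K=e^{2\ell}$. Since $|E_0|\to0$, we have $g_K\to1$. By \eqref{eq:Et}, $g_K$ is bounded and satisfies (a).

On $\Omega_K$, \eqref{eq:Et} gives $2\ka_{E_0}-\ka=\log|\Lambda|-|\ka-s|+O(1)$. Hence
\begin{equation}\label{eq:shape}
|g_K\ph_0|^2d\la\asymp e^{4(\re\ell-\ka_{E_0})}|\Lambda|^2e^{-2|\ka-s|}d\beta\quad\text{on }\Omega_K.
\end{equation}
The first factor on the right is at most $C$. The sets $E_{j+1}\setminus E_j$, $j\in\mathbb Z$, partition $\Omega_K$, and $\ka_{E_{j+1}\setminus E_j}\le C$ by \eqref{eq:Et}. On the $j$th set we have $|\ka-s|\ge|j|-1$. Applying \eqref{eq:emb} to each set and summing, we obtain (b).

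Restricting \eqref{eq:shape} to $E'$, we see that the integral in (c) is at least $c\,\tau(\D)$. It remains to check that
$$\liminf_{K\to\infty}\int_{E'}|F|^2d\beta\ge\|F\|_2^2,\qquad F\in H^2,$$
and to take $F=G\Lambda$. For a polynomial $F$ this follows from \eqref{eq:bal}, since $P[|F|^2]-|F|^2$ tends to $0$ at $\T$ and $\beta(E')\le C$. The general case follows by approximation, using \eqref{eq:emb}.
\end{proof}

\section{Proof of Theorem \ref{thm:bla}}

By \eqref{eq:dy}, $f^{(n)}$ has the same zeros as some $\ph\in A^2_{2n-1}$. Let $\ph_0$ be given by Lemma \ref{lem:reg}, and define
$$\cS=\{h\in\cA:\ \|h\|_\infty<1,\ h^{(n)}=G\ph_0\text{ for some zero-free }G\in H^\infty\}.$$
Lemma \ref{lem:level} and \eqref{eq:emb}, applied to the sets $\{j<\ka\le j+1\}$, show that $e^{-2\ka}d\beta$ is a Carleson measure. Thus $\ph_0\in\bmoa^{(n)}$, and $\cS$ is nonempty by Proposition \ref{prop:bmo}. Let $\ov\cS$ be the closure of $\cS$ under locally uniform convergence; it is a compact metrizable space. We shall find $B$ in $\ov\cS$.

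\subsection*{Step 1: a perturbation of definite size}
{\it For each $0<\delta<1$ there is $c(\delta)>0$ with the following property. Every $h\in\cS$ with $\|h\|_2\le1-\delta$ is the locally uniform limit of functions $h_N\in\cS$ satisfying $\|h_N-h\|_2\ge c(\delta)$.}

Write $h^{(n)}=G\ph_0$ and $\rho=1-|h|$. On $\T$, the function $\rho$ is continuous and strictly positive, and $\|\rho\|_2\ge\delta$. Let $\eta,\eps\in(0,1)$; they will be chosen to depend only on $n$ and $\delta$. Below, $o(1)$ refers to $N\to\infty$ and is uniform in the index $i$.

For each $N$, choose the exponential $\Lambda$ of a polynomial so that
\begin{equation}\label{eq:profile}
\big\|\,|G\Lambda|-\eps\rho\,\big\|_2\le1/N.
\end{equation}
This is possible because the functions $|\Lambda|$ approximate every positive continuous function on $\T$ uniformly, and hence approximate $\eps\rho/|G|$ in $L^2(|G|^2dm)$. Next, take $g=g_K$ from Lemma \ref{lem:amp}, with $K\ge N$ so large that $|g-1|\le1/N$ for $|z|\le1-1/N$. Finally, let $\ga$ be given by Lemma \ref{lem:trim} for $\psi=gh^{(n)}$, and put
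$$h_N=h+J\big((\ga g-1)h^{(n)}\big).$$
This is the sum of $J(\ga\psi)$ and the fixed polynomial $h-Jh^{(n)}$, so $h_N\in\cA$. Also, $h_N^{(n)}=\ga gG\ph_0$, and $\ga gG$ is bounded and zero-free.

Since $h\in\cA$, we have
$$\omega(t):=(1-t)^n\max_{|z|=t}|h^{(n)}|\to0\quad(t\to1),\qquad\|e_ih^{(n)}\|_\la=o(1).$$
Indeed, both quantities are at most $C\|h\|_\infty$, and both statements hold for polynomials. For $|z|\le1-1/N$ we have $|\ga g-1|\le C/(N(1-|z|))$, and integration along a radius gives
\begin{equation}\label{eq:inside}
|h_N(z)-h(z)|\le\f CN\int_0^{1-1/N}\f{\omega(t)}{(1-t)^2}\,dt=o(1).
\end{equation}
In particular, $h_N\to h$ locally uniformly.

By parts (a) and (b) of Lemma \ref{lem:amp}, together with \eqref{eq:profile} and the bound $|e_i|^2\le2N$,
$$\|e_i\psi\|_\la\le C\|e_ih^{(n)}\|_\la+C\|e_iG\Lambda\|_2\le C\eps\rho(\ze_i)+o(1).$$
Here we used that $|e_i|^2$ coincides on $\T$ with the Poisson kernel at $a_i$. Lemma \ref{lem:trim} and \eqref{eq:inside} now show that, on $I_i$,
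$$|h_N|\le|h_N(a_i)|+|h_N-h_N(a_i)|\le1-\rho(\ze_i)+C_1\eta^{-1}\eps\rho(\ze_i)+o(1),$$
where $C_1\ge1$ depends only on $n$. Take $\eps=\eta/(2C_1)$. As $\min_\T\rho>0$, we get $\|h_N\|_\infty<1$, and so $h_N\in\cS$, for all large $N$.

To estimate $h_N-h$ from below, write
$$h_N^{(n)}-h^{(n)}=Gg\ph_0+(\ga-1)Gg\ph_0-h^{(n)}$$
and take norms in $L^2(\Omega_K,\la)$. The last term has norm $o(1)$. Parts (c) and (b) of Lemma \ref{lem:amp}, followed by \eqref{eq:profile} and \eqref{eq:gamma}, give
$$\|h_N^{(n)}-h^{(n)}\|_\la\ge c\|G\Lambda\|_2-C\|(\ga-1)G\Lambda\|_2-o(1)\ge\eps\big(c\delta-C\sqrt{3\eta}\big)-o(1).$$
Choose $\eta$ with $C\sqrt{3\eta}\le c\delta/2$. Since $\|h_N-h\|_2\asymp\|h_N^{(n)}-h^{(n)}\|_\la$, Step 1 is complete.

\subsection*{Step 2: norms close to one}
{\it If $V$ is a nonempty open subset of $\ov\cS$, then $\sup\{\|h\|_2:h\in V\cap\cS\}=1$.}

Suppose that the supremum is $1-\delta<1$. Given $h\in V\cap\cS$, the functions $h_N$ from Step 1 eventually lie in $V\cap\cS$, and they tend to $h$ weakly in $H^2$. Therefore
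$$(1-\delta)^2\ge\|h_N\|_2^2=\|h\|_2^2+\|h_N-h\|_2^2+o(1)\ge\|h\|_2^2+c(\delta)^2+o(1).$$
This is impossible when $\|h\|_2$ is close enough to $1-\delta$.

\subsection*{Step 3: Baire's theorem}
For $j\in\N$, let $V_j$ consist of those $h\in\ov\cS$ for which $h^{(n)}\not\equiv0$ and
$$\int_\T\log|h(r\ze)|\,dm>-1/j\quad\text{for some }r<1.$$
The integral is nondecreasing in $r$, so $r$ may be chosen with $h\ne0$ on $|z|=r$. Hence $V_j$ is open.

To see that $V_j$ is dense, let $V\subset\ov\cS$ be nonempty and open. Choose a nonempty open $V'\subset V$ and $0<t<1/2$ such that $\log(1-t)>-1/j$, and such that every element of $\ov\cS$ within uniform distance $2t$ of an element of $V'$ lies in $V$. If $h\in V'\cap\cS$, then the functions $h_\theta=(1-t)h+te^{i\theta}$ belong to $V\cap\cS$, and
$$\int_0^{2\pi}\!\!\int_\T\log|h_\theta(r\ze)|\,dm\,\f{d\theta}{2\pi}=\int_\T\log\max\big((1-t)|h(r\ze)|,\,t\big)\,dm.$$
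By Step 2, we can choose $h$ and $r$ with $\|h(r\,\cdot)\|_2$ as close to $1$ as we like. Since $|h|\le1$, the right-hand side is then close to $\log(1-t)$, and so exceeds $-1/j$. Thus some $h_\theta$ lies in $V\cap V_j$.

By Baire's theorem, there is a function $B\in\bigcap_jV_j$. It satisfies $|B|\le1$ and $\int_\T\log|B(r\ze)|\,dm\to0$ as $r\to1$, so it is a Blaschke product \cite[Chapter II, Theorem 2.4]{G}. Finally, $B^{(n)}$ is non-null and is a locally uniform limit of functions having exactly the zeros of $\ph_0$. By Hurwitz's theorem, $B^{(n)}$ has the same zeros and multiplicities as $\ph_0$, and hence as $f^{(n)}$.\qed

\begin{thebibliography}{99}

\bibitem{A} A. B. Aleksandrov, {\it The existence of inner functions in the ball}, Mat. Sb. \textbf{118(160)} (1982), 147--163.

\bibitem{AP} A. B. Aleksandrov and V. V. Peller, {\it Hankel operators and similarity to a contraction}, Internat. Math. Res. Notices \textbf{1996}, no. 6, 263--275.

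\bibitem{BNS} C. Bellavita, A. Nicolau and G. Stylogiannis, {\it Carleson measures, vanishing mean oscillation and critical points}, arXiv:2509.26338.

\bibitem{C} W. S. Cohn, {\it A factorization theorem for the derivative of a function in $H^p$}, Proc. Amer. Math. Soc. \textbf{127} (1999), 509--517.

\bibitem{CV} W. S. Cohn and I. E. Verbitsky, {\it Factorization of tent spaces and Hankel operators}, J. Funct. Anal. \textbf{175} (2000), 308--329.

\bibitem{D} K. M. Dyakonov, {\it Factoring derivatives of functions in the Nevanlinna and Smirnov classes}, Ann. Acad. Sci. Fenn. Math. \textbf{37} (2012), 407--413.

\bibitem{G} J. B. Garnett, {\it Bounded analytic functions}, revised first edition, Springer, New York, 2007.

\bibitem{HKZ} H. Hedenmalm, B. Korenblum and K. Zhu, {\it Theory of Bergman spaces}, Springer, New York, 2000.

\bibitem{I1} O. Ivrii, {\it Critical structures of inner functions}, J. Funct. Anal. \textbf{281} (2021); arXiv:2011.07730.

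\bibitem{I2} O. Ivrii, {\it Critical structures of inner functions II}, arXiv:2609.08809.

\bibitem{J} M. Jevti\'c, {\it On the Carleson measure characterization of $\bmoa$ functions on the unit ball}, Proc. Amer. Math. Soc. \textbf{114} (1992), 379--386.

\bibitem{Ki} S. V. Kislyakov, {\it Quantitative aspect of correction theorems}, Zap. Nauchn. Sem. LOMI \textbf{92} (1979), 182--191.

\bibitem{K} D. Kraus, {\it Critical sets of bounded analytic functions, zero sets of Bergman spaces and nonpositive curvature}, Proc. London Math. Soc. (3) \textbf{106} (2013), 931--956.

\bibitem{L} D. H. Luecking, {\it Zero sequences for Bergman spaces}, Complex Variables Theory Appl. \textbf{30} (1996), 345--362.

\bibitem{V} S. A. Vinogradov, {\it A strengthening of Kolmogorov's theorem on the conjugate function and interpolational properties of uniformly converging power series}, Trudy Mat. Inst. Steklov. \textbf{155} (1981), 7--40; English transl., Proc. Steklov Inst. Math. \textbf{155} (1983), 3--37.

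\end{thebibliography}
\end{document}
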